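\documentclass[a4paper,12pt,reqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}_2}
\let\e=\varepsilon

\title{Sharp decay estimates and self-similar asymptotics\\
for the fractional porous medium equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using symmetrization, we determine the long-time behaviour of the porous medium equation with fractional pressure and Caputo time-derivative, possibly combined with a classical one. The results hold in $\R^n$, $n\ge2$, for all fractional orders and for every weak solution in the natural energy class.

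We find the exact decay rate of every Lebesgue norm. There are two power laws, separated by a Sobolev exponent at which a logarithm appears. We construct the fundamental solution, show that it attracts all solutions with an optimal estimate in the Wasserstein distance, and deduce convergence to a singular self-similar profile.

For the pure Caputo derivative we also prove that solutions lose compact support instantaneously, contrary to what has been stated in the literature. Finally, we obtain uniqueness for radially nonincreasing data.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting of the problem}

Memory changes the long-time behaviour of diffusion. In bounded domains, Affili and Valdinoci \cite{AV} quantified this effect for a large class of operators, by reducing the equation to a differential inequality for a Lebesgue norm. Their first application is the porous medium equation with fractional pressure: they obtain the upper bound $t^{-\alpha/2}$ in every $L^s$ with $1<s<\infty$, where $\alpha$ is the order of the time-derivative.

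The models behind this example were introduced in the whole space, by Caffarelli and V\'azquez \cite{CV} for the classical derivative and by Allen, Caffarelli and Vasseur \cite{ACV} for the Caputo derivative. There, mass is conserved and decay is produced by spreading. In this paper we determine, in the presence of memory, \emph{how fast solutions decay, which profile they approach, and whether they have a free boundary}.

Let $n\ge2$, $\alpha,\sigma\in(0,1)$, $\lambda_1>0$ and $\lambda_2\ge0$. We consider
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
(\lambda_1\partial_t^\alpha+\lambda_2\partial_t)u+\N[u]=0&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^n,
\end{array}\right.
\end{equation}
where
$$\partial_t^\alpha u(t):=\frac1{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t\frac{u(\tau)-u(0)}{(t-\tau)^\alpha}\,d\tau,
\qquad \N[u]:=-\nabla\cdot(u\nabla\K u),$$
and $\K u:=(-\Delta)^{-\sigma}u=K\star u$, with $K(x)=c(n,\sigma)|x|^{2\sigma-n}$.

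The usual approaches to asymptotics meet serious obstacles here. There is no semigroup property, no pointwise comparison principle is available, and solutions are not known to be unique. Moreover, entropy methods in self-similar variables rely on the chain rule in time. Our argument rests instead on two opposite inequalities. Every solution is less concentrated than a suitable radial one, so its second moment is larger. On the other hand, its interaction energy is smaller, and this energy drives the growth of the second moment. The two solutions are therefore forced to stay close.

\subsection{Notation and structural assumptions}

We use the exponents
$$\nu:=1-\sigma,\qquad d:=n+2\nu,\qquad \beta:=\frac\alpha d,\qquad
\gamma:=n-\frac d2,\qquad s_*:=\frac n\gamma=\frac{2n}{n-2\nu}.$$
Thus $d>2$, $\gamma>0$, $s_*>2$, and $K$ is a multiple of $|x|^{2-d}$. Convolution in space is denoted by $\star$ and convolution over $(0,t)$ by $*$. Integrals without a domain are over $\R^n$, and $\|\cdot\|_s$ is the norm of $L^s(\R^n)$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

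Let $k(t):=\lambda_1t^{-\alpha}/\Gamma(1-\alpha)$ and $p(z):=\lambda_1z^\alpha+\lambda_2z$. The time operator in \eqref{CP} is inverted by convolution with the function $\ell$ whose Laplace transform is $1/p$. In terms of the Mittag-Leffler function,
$$\ell(t)=\frac{t^{\alpha-1}}{\lambda_1\Gamma(\alpha)}\ \text{ if }\lambda_2=0,\qquad
\ell(t)=\frac1{\lambda_2}E_{1-\alpha}\Big(-\frac{\lambda_1}{\lambda_2}t^{1-\alpha}\Big)\ \text{ if }\lambda_2>0.$$
This function is positive and nonincreasing. We set $L(t):=\int_0^t\ell$. The identity $\lambda_2\ell+k*\ell=1$ and Karamata's Tauberian theorem give
\begin{equation}\label{L}
k(t)L(t)\le1\ \text{ for }t>0,\qquad L(t)\asymp t^\alpha\ \text{ for }t\ge1.
\end{equation}

Initial data are always assumed to satisfy
\begin{equation}\label{data}
0\le u_0\in L^\infty(\R^n),\qquad \int(1+|x|^2)u_0<\infty,\qquad M:=\int u_0>0.
\end{equation}
A \emph{solution} is a function $u\ge0$ with the following properties. For every $T>0$, the family $\{u(t)\}_{0\le t\le T}$ is bounded in $L^1\cap L^\infty$ and $u\in L^2(0,T;H^\nu(\R^n))$. Moreover,
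\begin{equation}\label{weak}
\int\varphi\,u(t)=\int\varphi\,u_0-\Big(\ell*\int u\,\nabla\K u\cdot\nabla\varphi\Big)(t)
\end{equation}
for all $t\ge0$ and $\varphi\in C_c^\infty(\R^n)$. The space $H^\nu$ is the one provided by the dissipation of $\int u\log u$. By Plancherel's theorem, and since $n\ge2$, we have $\nabla\K u\in L^2(0,T;H^\sigma)$.

We also define $\E(f):=\int f\,\K f$ and
$$Q(f,\varphi):=\frac{d-2}2\iint\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}\,K(x-y)f(x)f(y)\,dx\,dy.$$
Since $\nabla K$ is odd, $Q(f,\varphi)=-\int f\,\nabla\K f\cdot\nabla\varphi$ for smooth $f$ and $\varphi\in C_c^\infty$. By mollification this holds whenever $f\in L^1\cap L^\infty$ and $\nabla\K f\in L^1_{\rm loc}$. Hence \eqref{weak} can be written as
\begin{equation}\label{weakQ}
\int\varphi\,u(t)=\int\varphi\,u_0+\big(\ell*Q(u,\varphi)\big)(t).
\end{equation}
This formulation makes sense also for unbounded $u$, provided that $\ell*\E(u)$ is finite, and when $u_0$ is a measure.

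Finally, $f^\#$ is the symmetric decreasing rearrangement of $f\ge0$. If $g\ge0$ is radial, we write $f\prec g$ when
$$\int_Ef\le\int_{B_r}g\qquad\text{for all $r>0$ and all sets $E$ with }|E|=|B_r|.$$
For $f,g$ of equal mass, $\W^2(f,g)$ is the least cost of transporting $f$ to $g$ with cost function $|x-y|^2$.

\subsection{Main results}

The first result gives the exact decay of all Lebesgue norms.

\begin{theorem}\label{thm:decay}
For every $u_0$ as in \eqref{data}, problem \eqref{CP} has a solution. Every solution conserves mass and satisfies, for all $t\ge2$,
\begin{equation}\label{rates}
\|u(t)\|_s\asymp\left\{\begin{array}{ll}
t^{-n\beta(1-\frac1s)}&\text{if }1<s<s_*,\\[1mm]
t^{-\frac\alpha2}(\log t)^{\frac1{s_*}}&\text{if }s=s_*,\\[1mm]
t^{-\frac\alpha2}&\text{if }s_*<s\le\infty,
\end{array}\right.
\end{equation}
with constants depending only on $n,\alpha,\sigma,\lambda_1,\lambda_2,s$ and $u_0$.
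\end{theorem}

So the rate found in \cite{AV} for bounded domains is the true rate in $\R^n$ precisely above the Sobolev exponent of $H^\nu$. For the classical derivative alone there is no such threshold, see \cite{BIK}.

Next, all solutions with the same mass follow a single one.

\begin{theorem}\label{thm:fund}
For every $M>0$ there is a unique family $\{U(t)\}_{t>0}$ of nonnegative densities of mass $M$ such that every solution $u$ of mass $M$ satisfies
\begin{equation}\label{contr}
\W^2\big(u(t),U(t)\big)\le\int|x|^2u_0\qquad\text{for all }t>0.
\end{equation}
The function $U$ is radially nonincreasing and satisfies \eqref{weakQ} with datum $M\delta_0$. Furthermore, $u(t)\prec U(t)$ for all $t>0$ and, if $0<\kappa\le2$ and $\kappa<d/2$,
\begin{equation}\label{L1rate}
\|u(t)-U(t)\|_1\le C\,t^{-\frac{2\kappa}{\kappa+2}\beta}\qquad\text{for all }t\ge1,
\end{equation}
where $C$ depends on $\kappa$, $u_0$ and the parameters of the equation.
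\end{theorem}

By \eqref{contr}, $U$ is the limit of \emph{any} sequence of solutions whose data tend to $M\delta_0$ in $\W$. We call it the fundamental solution. While solutions spread over distances of order $t^\beta$, their distance from $U$ never exceeds its initial value. Estimate \eqref{contr} is optimal, including the constant, since it becomes an equality in the limit of data concentrating at a point $e\ne0$. If $d>4$, in particular if $n\ge4$, then \eqref{L1rate} gives the rate $t^{-\beta}$, which is also optimal. We do not claim optimality of \eqref{L1rate} when $d\le4$.

The third result describes the asymptotic profile.

\begin{theorem}\label{thm:profile}
If $\lambda_2=0$, then $U(x,t)=t^{-n\beta}F(t^{-\beta}x)$. The profile $F$ is radially nonincreasing, strictly positive in the whole of $\R^n$, and
\begin{equation}\label{sing}
F(x)\asymp|x|^{-\gamma}\qquad\text{for }0<|x|\le1.
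\end{equation}
For any $\lambda_2\ge0$, every solution of mass $M$ satisfies, with the same $F$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\big\|t^{n\beta}u(t^\beta\,\cdot\,,t)-F\big\|_s=0\qquad\text{for all }1\le s<s_*.
\end{equation}
\end{theorem}

The range in \eqref{conv} cannot be enlarged, because $F\notin L^s$ for $s\ge s_*$. Notice that the classical derivative leaves no trace in the limit.

\subsection{Applications}

\paragraph{The case of compactly supported data.}
With the classical derivative alone, compactly supported data have compactly supported solutions \cite{CV}. The same property is asserted for the Caputo derivative in \cite{ACV}, where the study of the resulting free boundary is proposed as an open problem (see Sections 1.1 and 1.3 of the arXiv version). In fact, the property fails for every solution.

\begin{theorem}\label{thm:speed}
Let $\lambda_2=0$ and let $u$ be a solution. For all $t,r>0$ and every set $E$ with $|E|=|B_r|$,
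$$\int_{\R^n\setminus E}u(t)\ge\int_{\{|x|>rt^{-\beta}\}}F>0.$$
In particular, $\{u(t)>0\}$ has infinite measure for every $t>0$.
\end{theorem}

The loss of compact support is not an effect of the assumption $u\in L^2(0,T;H^\nu)$. In Lemma \ref{lem:support} we derive it directly from \eqref{weakQ}.

\paragraph{The case of radial data.}
Uniqueness is another problem raised in \cite{ACV}. We settle it for radially nonincreasing data, without assuming any symmetry of the solution.

\begin{theorem}\label{thm:unique}
If $u_0$ is radially nonincreasing, then \eqref{CP} has exactly one solution, and this solution is radially nonincreasing at all times.
\end{theorem}

We do not prove uniqueness for general data, and the other theorems do not need it.

\subsubsection{Comparison with the existing literature}

For $\lambda_2=0$, existence and H\"older continuity were obtained in \cite{ACV} when $\sigma<1/2$. For $\sigma\ge1/2$, existence and $L^q$--$L^\infty$ upper bounds are proved in \cite{Dao}. Together with \cite{AV}, these are the closest earlier works. Numerical schemes are analysed in \cite{PW}. To our knowledge, neither the sharp rates nor the fundamental solution and the asymptotic profile of \eqref{CP} were known.

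For the classical derivative, self-similar solutions are explicit \cite{BIK}, convergence to them was proved by entropy methods in \cite{CV2}, and rates in dimension one were found in \cite{CHSV}. Those profiles are bounded and compactly supported, whereas $F$ is neither.

For linear subdiffusion, a threshold like the one in \eqref{rates} was found in \cite{KSVZ} through the linear representation of solutions. The energy estimates in that paper, based on the method of \cite{VZ}, give slower rates; in dimension one this gap was closed in \cite{Ignat}. The time-fractional porous medium equation with diffusion $\Delta u^m$, which has a pointwise comparison principle, is studied in \cite{BGI} in bounded domains and in \cite{GPV,Kam} in the whole space.

Our proofs borrow several ideas. Lemma \ref{lem:time} is an abstract form of the norm inequalities in \cite{VZ,AV}, proved with the Yosida kernels of \cite{Z}. Lemma \ref{lem:moll} is a commutator estimate in the spirit of \cite{DL,CET}. Comparison for the integrated equation was used in \cite{BKM} in dimension one. Lemma \ref{lem:level} combines the treatment of transport terms on level sets, familiar from chemotaxis \cite{DN}, with the use of the Riesz inequality in fractional symmetrization \cite{FV}. Lemma \ref{lem:stab} extends to the relation $f\prec g$ estimates known for $g=f^\#$, see \cite{Lemou,YY}. For the standard facts on rearrangements and optimal transport we refer to \cite{LL,Vil}.

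\section{Proofs}

We begin with the time-derivative. For $\tau>0$, let $\pi_\tau$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\tau p}$; it is a shifted one-sided stable density. The probability densities $h_N:=N\int_0^\infty e^{-N\tau}\pi_\tau\,d\tau$ have Laplace transform $N/(N+p)$, so they concentrate at $0$ as $N\to\infty$. Taking Laplace transforms, one checks that
\begin{equation}\label{hN}
N(\ell-h_N*\ell)=h_N,\qquad N\int_t^\infty h_N=(\lambda_2h_N+k*h_N)(t)\ge k(t)\int_0^th_N .
\end{equation}

\begin{lemma}\label{lem:time}
Let $X$ be a Banach space, $f\in L^1(0,T;X)$ and $y=y_0+\ell*f$.
\begin{itemize}
\item[(i)] Let $\Phi:X\to\R$ be convex and Lipschitz, and let $g\in L^1(0,T)$. Suppose that for a.e.\ $t$ some subgradient $\xi$ of $\Phi$ at $y(t)$ satisfies $\langle\xi,f(t)\rangle\le g(t)$. Then $\Phi(y)\le\Phi(y_0)+\ell*g$ a.e.
\item[(ii)] Let $X=\R$ and $f\in C([0,T])$. If $0<t_0\le T$ and $y(t_0)=\min_{[0,t_0]}y$, then $f(t_0)\le-k(t_0)\,(y_0-y(t_0))$.
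\end{itemize}
\end{lemma}

\begin{proof}
The first identity in \eqref{hN} gives
\begin{equation}\label{avg}
y(t)-\frac1N(h_N*f)(t)=y_0\int_t^\infty h_N+\int_0^th_N(t-\tau)\,y(\tau)\,d\tau .
\end{equation}
The right-hand side is an average. We apply $\Phi$, using Jensen's inequality on the right and the subgradient inequality on the left. With $Y:=\Phi(y)-\Phi(y_0)$, we obtain
$$N(Y-h_N*Y)\le g+{\rm Lip}(\Phi)\,\|h_N*f-f\|_X.$$
After convolution with $\ell$, the left-hand side becomes $h_N*Y$. Passing to the limit in $L^1(0,T)$ proves (i).

In case (ii), formula \eqref{avg} gives $(h_N*f)(t_0)\le-(y_0-y(t_0))N\int_{t_0}^\infty h_N$. We use \eqref{hN} and let $N\to\infty$.
\end{proof}

We now record some properties of $Q$. For $f\ge0$,
\begin{equation}\label{Qb}
|Q(f,\varphi)|\le C\|D^2\varphi\|_\infty\,\E(f),\qquad Q(f,|x|^2)=(d-2)\,\E(f),
\end{equation}
and $\|\K f\|_\infty\le C(\|f\|_1+\|f\|_\infty)$. If $\varphi\ge0$ is smooth with bounded Hessian and $\chi$ is a radially nonincreasing cutoff, the Hessians of $\varphi\,\chi(\cdot/j)$ are uniformly bounded. By monotone and dominated convergence, \emph{\eqref{weakQ} extends to all such $\varphi$}. The choices $\varphi=1$ and $\varphi=|x|^2$ show that every solution satisfies
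\begin{equation}\label{virial}
\int u(t)=M,\qquad \int|x|^2u(t)=\int|x|^2u_0+(d-2)\big(\ell*\E(u)\big)(t).
\end{equation}

Suppose next that $f_j\ge0$, that $f_j\to f$ in distributions, and that $\|f_j\|_\infty+\int(1+|x|^2)f_j$ is bounded. Then, for $\varphi$ with bounded Hessian,
\begin{equation}\label{Qc}
Q(f_j,\varphi)\to Q(f,\varphi).
\end{equation}
Indeed, $f_j(x)f_j(y)$ converges weakly$^*$ in $L^\infty(\R^{2n})$, the kernel of $Q$ is locally integrable, and the complement of $B_r\times B_r$ contributes $O(r^{-2})$ uniformly in $j$.

By \eqref{weakQ} and \eqref{Qb}, solutions are weakly$^*$ continuous in time with values in $L^\infty$. Hence $Q(u(t),\varphi)$, and $\int_Eu(t)$ for $|E|<\infty$, are continuous in $t$.

In what follows, $J(x):=\Delta K(x)$ for $x\ne0$. This is the kernel of $(-\Delta)^\nu$, a positive multiple of $|x|^{-d}$. We set
$$J_\delta:=\min\{J,1/\delta\},\qquad A_\delta f:=\|J_\delta\|_1f-J_\delta\star f.$$
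If $f\in C_b^2$, that is, if $f\in C^2$ is bounded together with its first two derivatives, then $A_\delta f\to(-\Delta)^\nu f$ uniformly as $\delta\to0$.

\begin{lemma}\label{lem:exist}
For every $u_0$ as in \eqref{data} there is a solution, which is radial if $u_0$ is. For fixed $u_0$, any sequence of these solutions with $\lambda_2\to0$ has a subsequence which converges weakly, at every time, to a solution with $\lambda_2=0$.
\end{lemma}

\begin{proof}
Let
$$V_\delta(x):=\frac{x}{|\partial B_1|\,|x|^n}\int_{\{|y|>|x|\}}J_\delta(y)\,dy.$$
Then $V_\delta\in L^1+L^\infty$ and $\nabla\cdot(V_\delta\star f)=A_\delta f$. Also, $V_\delta$ is $-\nabla K$ times a radial factor with values in $[0,1]$, which equals $1$ outside a ball that shrinks to the origin as $\delta\to0$. Choose $u_{0,\delta}\in C_c^\infty$, radial if $u_0$ is, with $0\le u_{0,\delta}\le\|u_0\|_\infty$ and $\int(1+|x|^2)|u_{0,\delta}-u_0|\to0$. We first solve
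\begin{equation}\label{visc}
u=u_{0,\delta}+\ell*\big(\delta\Delta u-\nabla\cdot(ub)\big),\qquad b:=V_\delta\star u.
\end{equation}

Let $P(\cdot,t)$ be the kernel of $\int_0^\infty\pi_\tau(t)e^{\delta\tau\Delta}\,d\tau$. Its Fourier--Laplace transform is $(p(z)+\delta|\xi|^2)^{-1}$, and
$$\int_0^\infty e^{-t}\|P(\cdot,t)\|_{W^{1,1}}\,dt\le C\int_0^\infty\big(1+(\delta\tau)^{-1/2}\big)e^{-\tau p(1)}\,d\tau<\infty.$$
The map $(f,g)\mapsto f\,(V_\delta\star g)$ is bounded and bilinear on $X:=L^1\cap C_0(\R^n)$. By the contraction principle, the Volterra equation
$$u(t)=u_{0,\delta}+\int_0^t\Big(P(t-\tau)\star\delta\Delta u_{0,\delta}-\nabla P(t-\tau)\star(ub)(\tau)\Big)\,d\tau$$
has a unique continuous $X$-valued solution, which can be continued as long as it stays bounded in $X$. It is radial if the datum is. By the implicit function theorem it depends smoothly on the terms containing the datum. Applying this to translates of $u_{0,\delta}$, we see that all space derivatives of $u$ are continuous in time with values in $X$. Thus \eqref{visc} holds.

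We now apply Lemma \ref{lem:time}(i) three times. First take $\Phi(f)=\int f_-$. Since $\int_{\{u<0\}}\Delta u\ge0$ and $\int_{\{u<0\}}\nabla\cdot(ub)=0$, we get $u\ge0$, and then $\|u(t)\|_1$ is constant. Next take $\Phi(f)=\sup f$. At a maximum point, $\Delta u\le0$ and $\nabla\cdot(ub)=uA_\delta u\ge0$, so $u\le\|u_0\|_\infty$. In particular, $u$ is global. As in \eqref{virial},
$$\int|x|^2u(t)\le C(1+L(t)).$$

Finally, let $0<\eta\le1$ and $\Phi(f)=\int H(f)$, where $H(0)=0$, $H'(r)=\log(r+\eta)$ on $[0,\|u_0\|_\infty]$, and $H$ is extended affinely. With $\Theta(r):=\int_0^r\frac{\tau}{\tau+\eta}\,d\tau$, integration by parts gives
\begin{align*}
\int H'(u)\big(\delta\Delta u-\nabla\cdot(ub)\big)&\le-\int\Theta(u)A_\delta u\\
&=-\frac12\iint J_\delta(x-y)\big(\Theta(u(x))-\Theta(u(y))\big)\big(u(x)-u(y)\big).
\end{align*}
On the range of $u$ we have $-r|x|^2-e^{-|x|^2}\le r\log r-r\le H(r)\le r\log(1+r)$. We use the monotonicity of $\ell$ and let $\eta\to0$, obtaining
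\begin{equation}\label{entropy}
\ell(T)\int_0^T\!\!\iint J_\delta(x-y)\,|u(x,t)-u(y,t)|^2\,dx\,dy\,dt\le C(1+L(T)).
\end{equation}

For bounded $f$, the monotonicity of $\ell$ also gives $|\ell*f(t+h)-\ell*f(t)|\le2\|f\|_\infty L(h)$. Hence, for each test function $\varphi$, the maps $t\mapsto\int\varphi\,u(t)$ are equicontinuous as $\delta\to0$. Along a subsequence, $u(t)$ converges weakly for every $t$. The term $\int ub\cdot\nabla\varphi$ differs from $Q(u,\varphi)$ by a quantity that tends to zero uniformly in time, so \eqref{Qc} yields \eqref{weakQ} for the limit. In \eqref{entropy} we replace $J_\delta$ by $J_{\delta'}\le J_\delta$, with $\delta'$ fixed, use weak lower semicontinuity, and let $\delta'\to0$. This shows that the limit belongs to $L^2(0,T;H^\nu)$.

By monotonicity and the continuity theorem for Laplace transforms, $\ell$ depends continuously on $\lambda_2\in[0,1]$, both pointwise and in $L^1(0,T)$. Recalling \eqref{L}, all the bounds above are uniform for $\lambda_2\in[0,1]$. The same compactness argument then proves the last claim.
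\end{proof}

The next lemma allows us to treat \emph{every} solution, however it was constructed, as a smooth one with a small source.

\begin{lemma}\label{lem:moll}
Let $u$ be a solution, let $\rho_\e$ be the centred Gaussian density of variance $\e^2$, and write $f_\e:=\rho_\e\star f$. Then
$$u_\e=(u_0)_\e+\ell*\big(-\N[u_\e]+S_\e\big),$$
where $\N[u_\e]\in L^1(\R^n\times(0,T))$ and $S_\e\to0$ in $L^1(\R^n\times(0,T))$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $b:=-\nabla\K u$. Since $u$ and $b$ are square integrable, $\N[u_\e]=\nabla\cdot(u_\e b_\e)$ is integrable, and the equation holds with $S_\e=\nabla\cdot(u_\e b_\e-(ub)_\e)$. We have
$$\big((ub)_\e-u_\e b_\e\big)(x)=\frac12\iint\rho_\e(x-y)\rho_\e(x-z)\big(u(y)-u(z)\big)\big(b(y)-b(z)\big)\,dy\,dz.$$
Taking the divergence and using the Cauchy--Schwarz inequality,
$$\|S_\e\|_{L^1(\R^n\times(0,T))}\le\iint|\nabla\rho_1(y)|\,\rho_1(z)\,|y-z|\,\omega\big(\e(y-z)\big)\,dy\,dz,$$
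where, with norms in $L^2(\R^n\times(0,T))$,
$$\omega(h):=\frac{\|u(\cdot+h)-u\|}{|h|^\nu}\cdot\frac{\|b(\cdot+h)-b\|}{|h|^\sigma}.$$
Here we used $\nu+\sigma=1$. Now $u\in L^2(0,T;H^\nu)$ and $b\in L^2(0,T;H^\sigma)$, with $\nu,\sigma<1$. By Plancherel's theorem and dominated convergence, both factors are bounded and tend to zero as $h\to0$. The claim follows.
\end{proof}

For radial $g\in C_b^2$ we define the flux through $\partial B_r$ by
$$\F[g](r):=g(r)\int_{B_r}(-\Delta)^\nu g.$$
If $g$ is also smooth and integrable, the divergence theorem gives $\F[g](r)=\int_{B_r}\N[g]$.

\begin{lemma}\label{lem:level}
Let $f=u_\e(t)$ be as in Lemma \ref{lem:moll} and let $g\in C_b^2$ be radial. Suppose that $w(r):=\int_{B_r}(f^\#-g)$ attains its maximum over $[0,\infty)$ at some $r>0$. Then the set $E:=\{f>f^\#(r)\}$ has measure $|B_r|$, and
$$\int_E\N[f]\ge\F[g](r).$$
\end{lemma}

\begin{proof}
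The function $f$ is positive, real analytic and vanishes at infinity. So its level sets are negligible, $E$ is bounded, $|E|=|B_r|$, and $f^\#$ is continuous. From $w'(r)=0$ we get $a:=f^\#(r)=g(r)$. The field $(f-a)_+\nabla\K f$ is Lipschitz and compactly supported, so its divergence has integral zero. Therefore
\begin{equation}\label{transport}
\int_E\N[f]=-a\int_E\Delta\K f=a\int_E(-\Delta)^\nu f.
\end{equation}

The Riesz rearrangement inequality gives $\int_EJ_\delta\star f\le\int_{B_r}J_\delta\star f^\#$, while $\int_Ef=\int_{B_r}f^\#$. Hence
$$\int_EA_\delta f-\int_{B_r}A_\delta g\ge\|J_\delta\|_1\,w(r)-\int(J_\delta\star\chi_{B_r})(f^\#-g).$$
The function $J_\delta\star\chi_{B_r}$ is integrable, radially nonincreasing and at most $\|J_\delta\|_1$. Let $r_\tau\ge0$ be the radius of its superlevel set at height $\tau$. By the layer-cake formula, the right-hand side equals
$$\int_0^{\|J_\delta\|_1}\big(w(r)-w(r_\tau)\big)\,d\tau\ge0.$$
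We let $\delta\to0$ and use \eqref{transport}.
\end{proof}

For $f\in L^1$, put
$$\Psi(f,g):=\sup\Big\{\int_Ef-\int_{B_r}g\ :\ r\ge0,\ |E|=|B_r|\Big\}\ge0,$$
so that $f\prec g$ means $\Psi(f,g)=0$. We can now prove the comparison principle on which the paper rests.

\begin{lemma}\label{lem:comp}
Let $u$ be a solution of mass $M$. Let $g=g_0+\ell*G$, where $g_0\ge0$ is bounded and $G\in L^1(\R^n\times(0,T))$, and let $0\le e\in L^1(0,T)$. Suppose that, for a.e.\ $t\in(0,T)$, the function $g(t)\in C_b^2$ is radial and nonnegative, that $M\le\int g(t)\le\infty$, and that
$$\int_{B_r}G(t)+\F[g(t)](r)\ge-e(t)\qquad\text{for all }r>0.$$
Then $\Psi(u,g)\le\Psi(u_0,g_0)+\ell*e$ a.e.\ in $(0,T)$.
\end{lemma}

\begin{proof}
The functional $(f,h)\mapsto\Psi(f,g_0+h)$ is convex and Lipschitz on $L^1\times L^1$. We apply Lemma \ref{lem:time}(i) to the pair $(u_\e,g-g_0)$.

For a.e.\ $t$, we have $\Psi(u_\e(t),g(t))=\sup w$, with $w$ as in Lemma \ref{lem:level}. Since $w(0)=0$ and $\lim_{r\to\infty}w(r)\le0$, the supremum is attained. If it is zero, then $0$ is a subgradient. Otherwise it is attained at some $r>0$, and $(f,h)\mapsto\int_Ef-\int_{B_r}h$ is a subgradient, with $E$ given by Lemma \ref{lem:level}. That lemma yields
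$$\int_E\big(-\N[u_\e]+S_\e\big)-\int_{B_r}G\le\|S_\e(t)\|_1+e(t).$$
Thus $\Psi(u_\e,g)\le\Psi((u_0)_\e,g_0)+\ell*(e+\|S_\e\|_1)$, and we conclude by Lemma \ref{lem:moll}.
\end{proof}

We use this principle first with an explicit barrier. Let
$$R(t):=\big(ML(t)\big)^{1/d},$$
so that $R(t)\asymp t^\beta$ for $t\ge1$.

\begin{lemma}\label{lem:upper}
Let $u$ be a solution and $\varrho:=(M/\|u_0\|_\infty)^{1/n}$. For all $t>0$,
\begin{equation}\label{point}
u^\#(x,t)\le CM\min\big\{R(t)^{-d/2}(\varrho+|x|)^{-\gamma},\ |x|^{-n}\big\},
\end{equation}
where $C$ depends only on $n$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $W(x):=(\varrho^2+|x|^2)^{-\gamma/2}$ and $Z(x):=C_0M\varrho^{-n}e^{-|x|^2/\varrho^2}$. Since $\int_Eu_0\le M\min\{1,\varrho^{-n}|E|\}$, we can choose $C_0=C_0(n)$ such that $u_0\prec Z$.

For radially nonincreasing $g\in C_b^2$, antisymmetry gives
\begin{equation}\label{fluxpos}
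\int_{B_r}(-\Delta)^\nu g=\int_{B_r}\int_{\R^n\setminus B_r}J(x-y)\big(g(x)-g(y)\big)\,dy\,dx\ge0.
\end{equation}
For $g=W$ we keep only the region $|y|\ge2(r+\varrho)$, where $W(y)\le2^{-\gamma}W(r)$. Since $2\gamma+2\nu=n$,
$$\F[W](r)\ge c\,W(r)^2\,r^n(r+\varrho)^{-2\nu}\ge\frac{c\,r^n}{(r+\varrho)^n}\ge\frac{c_1}M\int_{B_r}Z,$$
with $c_1=c_1(n,\sigma)>0$.

Fix $T>0$, and for $0\le t\le T$ set
$$g(t):=aW+\Big(1-\frac{L(t)}{L(T)}\Big)Z,\qquad a:=\Big(\frac{M}{c_1L(T)}\Big)^{1/2}=c_1^{-1/2}MR(T)^{-d/2}.$$
Then $g=g(0)+\ell*G$ with $G=-Z/L(T)$. By \eqref{fluxpos}, applied to $W$ and $Z$,
$$\F[g(t)](r)\ge a^2\F[W](r)\ge-\int_{B_r}G.$$
Since $\int W=\infty$, Lemma \ref{lem:comp} applies with $e=0$ and gives $u(t)\prec g(t)$ for a.e.\ $t<T$. Letting $t\to T$, we obtain $u(T)\prec aW$. Consequently,
$$|B_r|\,u^\#(r,T)\le\min\Big\{a\int_{B_r}W,\ M\Big\},$$
and \eqref{point} follows from $\int_{B_r}W\le Cr^n(\varrho+r)^{-\gamma}$.
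\end{proof}

The lower bounds express the fact that memory keeps part of the mass near its initial position, at every scale up to $t^\beta$. Let
$$\phi(x):=e^{1-\sqrt{1+|x|^2}},\qquad \phi_r(x):=\phi(x/r).$$

\begin{lemma}\label{lem:lower}
There are $c,r_0>0$, depending only on $u_0$ and the parameters of the equation, such that every solution satisfies
\begin{equation}\label{lower}
\int\phi_r\,u(t)\ge c\min\big\{1,\ r^{d/2}t^{-\alpha/2}\big\}\qquad\text{for all }r\ge r_0,\ t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is $\theta\in(0,1)$ such that $f\ge0$ and $f^\#\le A|x|^{-\gamma}$ imply
\begin{equation}\label{Qsmall}
|Q(f,\phi_r)|\le CA^2\Big(A^{-1}r^{-d/2}\int\phi_rf\Big)^\theta .
\end{equation}
Replacing $f$ by $A^{-1}r^\gamma f(r\,\cdot)$ and using $2\gamma+d=2n$, we may assume that $A=r=1$. Since $|\nabla\phi(x)-\nabla\phi(y)|\le C(\phi(x)+\phi(y))\min\{1,|x-y|\}$,
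$$|Q(f,\phi)|\le C\int\phi f\,(K_1\star f+K_2\star f),$$
where $K_1:=|x|^{2-d}\chi_{B_1}\in L^1$ and $K_2:=\min\{1,|x|^{1-d}\}$.

Fix $q\in(2,s_*)$. By the Hardy--Littlewood inequality, all translates of $f$ are uniformly bounded in $L^q(\phi\,dx)$. By Minkowski's inequality, $K_1\star f$ is bounded in the same space. Also, $K_2\star f\le\int K_2|x|^{-\gamma}$, which is finite because $d>2$. The Cauchy--Schwarz inequality now gives $|Q(f,\phi)|\le C\|f\|_{L^2(\phi\,dx)}$. Interpolation between $L^1(\phi\,dx)$ and $L^q(\phi\,dx)$ proves \eqref{Qsmall}.

Let $y(t):=\int\phi_ru(t)$, so that $y=y(0)+\ell*Q(u,\phi_r)$, with $Q(u,\phi_r)$ continuous in time. By \eqref{point} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{energy}
\E(u(\tau))\le C\|u(\tau)\|^2_{\frac{2n}{n+2\sigma}}\le CM^2R(\tau)^{2-d}.
\end{equation}
As $L(\tau)\ge\tau\ell(1)$ for $\tau\le1$, the right-hand side is integrable near zero. More precisely, concavity gives $L(\tau)\ge\tau L(t)/t$ for $\tau\le t$, and Chebyshev's integral inequality then yields
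\begin{equation}\label{energy2}
(\ell*R^{2-d})(t)\le R(t)^{2-d}\int_0^t\ell(t-\tau)\Big(\frac t\tau\Big)^{1-\frac2d}d\tau\le\frac d2\,R(t)^{2-d}L(t)=\frac{d\,R(t)^2}{2M}.
\end{equation}
By \eqref{virial}, the second moment is thus bounded on $[0,1]$ in terms of $u_0$. So we can choose $r_0$ such that $y\ge3M/4$ on $[0,1]$ whenever $r\ge r_0$.

Given $t\ge1$, let $t_0$ be a minimum point of $y$ on $[0,t]$. If $y(t_0)\ge M/2$, we are done. Otherwise $t_0>1$ and $y(0)-y(t_0)\ge M/4$. We combine Lemma \ref{lem:time}(ii) with \eqref{Qsmall}, in which we can take $A=Ct_0^{-\alpha/2}$ by \eqref{point}. This gives
$$\frac M4\,k(t_0)\le|Q(u(t_0),\phi_r)|\le Ct_0^{-\alpha}\big(t_0^{\alpha/2}r^{-d/2}y(t_0)\big)^\theta.$$
Since $k(t_0)$ is a multiple of $t_0^{-\alpha}$, we conclude that
$$y(t)\ge y(t_0)\ge c\,r^{d/2}t_0^{-\alpha/2}\ge c\,r^{d/2}t^{-\alpha/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
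Existence and conservation of mass are contained in Lemma \ref{lem:exist} and \eqref{virial}. For $1<s<\infty$ and $R=R(t)$, estimate \eqref{point} gives
$$\|u(t)\|_s^s\le CR^{-sd/2}\int_{B_R}(\varrho+|x|)^{-\gamma s}\,dx+CR^{n-ns}.$$
The integral is $O(R^{n-\gamma s})$, $O(\log(2+R))$ or $O(1)$ according as $s<s_*$, $s=s_*$ or $s>s_*$. Since $R\asymp t^\beta$, $\beta d=\alpha$ and $n(1-1/s_*)=d/2$, the upper bounds follow. The case $s=\infty$ is immediate from \eqref{point}.

By H\"older's inequality, $\int\phi_ru(t)\le Cr^{n(1-1/s)}\|u(t)\|_s$. Hence \eqref{lower} with $r=r_0$ gives $\|u(t)\|_s\ge ct^{-\alpha/2}$, and with $r=r_0t^\beta$ it gives $\|u(t)\|_s\ge ct^{-n\beta(1-1/s)}$.

It remains to find the logarithm when $s=s_*$ and $t$ is large. For $r_0\le r\le t^\beta$, H\"older's inequality with the weight $|x|/r$ gives
$$c\,r^{d/2}t^{-\alpha/2}\le\int\phi_ru(t)\le Cr^{d/2}\Big(\int\frac{|x|}r\,\phi_r\,u(t)^{s_*}\Big)^{1/s_*},$$
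where we used $1/(s_*-1)<n$. We cancel $r^{d/2}$, raise to the power $s_*$, and integrate against $dr/r$ over $(r_0,t^\beta)$. The integral $\int_0^\infty\frac{|x|}r\phi(x/r)\frac{dr}r$ is finite and independent of $x\ne0$. Therefore
$$\|u(t)\|_{s_*}^{s_*}\ge c\,t^{-\alpha s_*/2}\log(t^\beta/r_0).\qedhere$$
\end{proof}

We turn to the asymptotic behaviour. The following lemma shows that, under the relation $\prec$, the second moment controls the distance.

\begin{lemma}\label{lem:stab}
Let $f,g\ge0$ have the same mass $M$ and finite second moments. Suppose that $g$ is radially nonincreasing and $f\prec g$. Put $D:=\int|x|^2(f-g)$. Then $\W^2(f,g)\le D$ and, for all $\eta>0$ and $0<\kappa\le2$,
\begin{equation}\label{stabL1}
\|f-g\|_1\le\frac D{\eta^2}+C(n)\,\eta^\kappa\int|x|^{-\kappa}g.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=|x|^2+\zeta$, with $\zeta$ bounded and measurable, and let $I(m):=\min_{|E|=m}\int_E\psi$. By the bathtub principle the minimum is attained on a bounded set. We claim that
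\begin{equation}\label{bath}
\int\psi f\ge\int_0^\infty I\big(|\{g>a\}|\big)\,da.
\end{equation}
Adding a constant, we may assume that $\psi\ge0$. Put $m(\tau):=|\{\psi\le\tau\}|$. Since $f\prec g$ and the masses agree,
$$\int_{\{\psi>\tau\}}f\ge M-\int_0^\infty\min\big\{|\{g>a\}|,m(\tau)\big\}\,da=\int_0^\infty\big(|\{g>a\}|-m(\tau)\big)_+\,da.$$
We integrate in $\tau$ and use $I(m)=\int_0^\infty(m-m(\tau))_+\,d\tau$. This proves \eqref{bath}.

Now let $B=B_r$ and let $E$ be bounded, with $|E|=|B|$. Brenier's map from $\chi_B$ to $\chi_E$ is the gradient of a convex function $\vartheta$ with $\det D^2\vartheta=1$ a.e.\ in $B$. By the arithmetic-geometric mean inequality, $\vartheta-|x|^2/2$ is subharmonic in $B$. Its spherical means are thus nondecreasing, so $\int_Bx\cdot(\nabla\vartheta-x)\ge0$. Expanding the square, we obtain, as in \cite{YY},
\begin{equation}\label{sets}
\W^2(\chi_E,\chi_B)=\int_B|\nabla\vartheta-x|^2\le\int_E|x|^2-\int_B|x|^2.
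\end{equation}
Let $\zeta_1,\zeta_2$ be bounded and continuous, with $\zeta_1(x)+\zeta_2(y)\le|x-y|^2$, and take $\zeta=-\zeta_1$. Then \eqref{sets} gives $I(|B|)\ge\int_B(|x|^2+\zeta_2)$. The sets $\{g>a\}$ are centred balls, so \eqref{bath} yields $\int\zeta_1f+\int\zeta_2g\le D$. By Kantorovich duality, $\W^2(f,g)\le D$.

Finally, take $\zeta=\eta^2\,{\rm sign}(g-f)$. Then
\begin{align*}
\int_B\psi-\int_E\psi&=\int_{B\setminus E}(\psi-r^2)+\int_{E\setminus B}(r^2-\psi)
\le\int_{E\triangle B}\Big(\eta^2-\big||x|^2-r^2\big|\Big)_+\\
&\le C\eta^2|B|\min\{1,\eta^2/r^2\}\le C\eta^{2+\kappa}\int_B|x|^{-\kappa}.
\end{align*}
By \eqref{bath}, $\int\psi\,(g-f)\le C\eta^{2+\kappa}\int|x|^{-\kappa}g$. The left-hand side equals $\eta^2\|f-g\|_1-D$, which proves \eqref{stabL1}.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $u$ and $v$ be solutions with the same mass. Suppose that $v$ is radial, $v_0$ is radially nonincreasing and $u_0\prec v_0$. Then, for all $t>0$, the function $v(t)$ is radially nonincreasing, $u(t)\prec v(t)$, and
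\begin{equation}\label{deficit}
\W^2\big(u(t),v(t)\big)\le\int|x|^2\big(u(t)-v(t)\big)\le\int|x|^2(u_0-v_0).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:moll} to $v$. The function $g=v_\e$ satisfies the assumptions of Lemma \ref{lem:comp} with $e=\|S_\e\|_1$. Letting $\e\to0$, we get $u(t)\prec v(t)$ for a.e.\ $t$, and then for all $t$ by weak continuity.

The choice $u=v$ gives $\int_{B_r}v(t)^\#\le\int_{B_r}v(t)$ for all $r$. The opposite inequality always holds, so $v(t)=v(t)^\#$.

At each time, $\K u^\#$ and $\K v$ are radially nonincreasing. By the Riesz inequality and the relation $u^\#\prec v$,
$$\E(u)\le\int u^\#\,\K u^\#\le\int v\,\K u^\#=\int u^\#\,\K v\le\E(v).$$
Subtracting the identities \eqref{virial} for $u$ and $v$, we obtain the second inequality in \eqref{deficit}. The first one follows from Lemma \ref{lem:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fund}]
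Let $v_j$ be the radial solution given by Lemma \ref{lem:exist} for the datum $M\chi_{B_{1/j}}/|B_{1/j}|$. Let $u$ be any solution of mass $M$, and put $\mu:=\int|x|^2u_0$. As soon as $M/|B_{1/j}|\ge\|u_0\|_\infty$, we have $u_0\prec v_j(0)$. Lemma \ref{lem:sym} then gives
\begin{equation}\label{j1}
u(t)\prec v_j(t),\qquad \W^2\big(u(t),v_j(t)\big)\le\int|x|^2\big(u(t)-v_j(t)\big)\le\mu.
\end{equation}
Moreover, $v_j=v_j^\#$, so \eqref{point} implies
\begin{equation}\label{j2}
v_j(x,t)\le CM\min\big\{R(t)^{-d/2}|x|^{-\gamma},\ |x|^{-n}\big\},
\end{equation}
uniformly in $j$. For $\kappa$ as in the statement, it follows that $\int|x|^{-\kappa}v_j(t)\le CMR(t)^{-\kappa}$. Optimizing \eqref{stabL1} in $\eta$, we find
\begin{equation}\label{j3}
\|u(t)-v_j(t)\|_1\le CM\Big(\frac{\mu}{MR(t)^2}\Big)^{\frac\kappa{\kappa+2}}.
\end{equation}

Take $u=v_i$ with $i\le j$, so that $\mu\le M/i^2$. By \eqref{j3}, $v_j(t)$ is a Cauchy sequence in $L^1$ for every $t>0$. Its limit $U(t)$ has mass $M$, is radially nonincreasing and satisfies \eqref{j2}. By interpolation, the convergence holds in $L^s$ for $1\le s<s_*$. The Hardy--Littlewood--Sobolev inequality then gives $Q(v_j(t),\varphi)\to Q(U(t),\varphi)$. Estimates \eqref{Qb}, \eqref{energy} and \eqref{energy2} allow us to use dominated convergence in time. Hence $\ell*\E(U)$ is finite and $U$ satisfies \eqref{weakQ} with datum $M\delta_0$.

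For general $u$, we let $j\to\infty$ in \eqref{j1} and \eqref{j3}, using the weak lower semicontinuity of $\W$. This proves $u(t)\prec U(t)$, \eqref{contr} and \eqref{L1rate}. Finally, any family satisfying \eqref{contr} must be the limit of $v_j$, which proves uniqueness.
\end{proof}

For the positivity of the profile we need the following result. Its proof is independent of the comparison arguments above.

\begin{lemma}\label{lem:support}
Let $\lambda_2=0$. Let $u\ge0$ have constant mass $M>0$, with $\ell*\E(u)$ finite at all times. Suppose that $u$ satisfies \eqref{weakQ} with a nonnegative measure as datum. Then $u(T)$ is not compactly supported for any $T>0$.
\end{lemma}

\begin{proof}
Suppose that $u(T)$ is supported in $\overline{B_r}$. Let $\varphi\ge0$ be a smooth convex function with bounded Hessian which vanishes exactly on $\overline{B_r}$. By convexity, $Q(u,\varphi)\ge0$. Identity \eqref{weakQ} at time $T$ thus forces $\int\varphi\,u_0=0$ and $Q(u,\varphi)=0$ a.e.\ in $(0,T)$. Using \eqref{weakQ} again, we see that $u(t)$ is supported in $\overline{B_r}$ for all $t\le T$.

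We can therefore use $|x|^{2j}$ as a test function on $[0,T]$, for every integer $j\ge1$. Let $m_j(t):=\int|x|^{2j}u(t)$. We have
\begin{multline*}
2\big(|x|^{2j-2}x-|y|^{2j-2}y\big)\cdot(x-y)\\
=\big(|x|^{2j-2}+|y|^{2j-2}\big)|x-y|^2+\big(|x|^{2j-2}-|y|^{2j-2}\big)\big(|x|^2-|y|^2\big),
\end{multline*}
and the last product is nonnegative. Since $K(x-y)\ge K(2r)$ on the support,
$$Q(u,|x|^{2j})\ge c\,j\,m_{j-1},\qquad c:=(d-2)MK(2r)>0.$$
Hence $m_j\ge c\,j\,\ell*m_{j-1}$. Starting from $m_0=M$ and using the formula for $\ell$, we obtain by induction
$$Mr^{2j}\ge m_j(T)\ge M\,\frac{j!}{\Gamma(1+\alpha j)}\Big(\frac{c\,T^\alpha}{\lambda_1}\Big)^j.$$
As $\alpha<1$, the quotient $j!/\Gamma(1+\alpha j)$ grows faster than any exponential. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We write $U_\lambda$ for the fundamental solution corresponding to $\lambda_2=\lambda$. For $a>0$, the transformation $u\mapsto a^{n\beta}u(a^\beta x,at)$ preserves mass. It maps the solutions with parameter $\lambda$ bijectively onto those with parameter $\lambda a^{\alpha-1}$, and it multiplies both sides of \eqref{contr} by the same factor. By the uniqueness in Theorem \ref{thm:fund},
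\begin{equation}\label{scal}
t^{n\beta}U_\lambda(t^\beta x,t)=U_{\lambda t^{\alpha-1}}(x,1).
\end{equation}
For $\lambda=0$ this is the self-similarity, with $F:=U_0(1)$. The function $F$ is radially nonincreasing and, by Lemma \ref{lem:support}, not compactly supported. So it is positive everywhere.

We claim that $U_\lambda(1)\to F$ in $L^s$ as $\lambda\to0$, for $1\le s<s_*$. For $\lambda\le1$, these functions are radially nonincreasing and satisfy \eqref{j2} with $R(1)$ bounded from below. Their second moments are bounded, by \eqref{virial}, \eqref{energy} and \eqref{energy2}. By Helly's theorem, they form a precompact family in $L^s$.

Let $\tilde F$ be a limit point as $\lambda\to0$, and fix $j$. By Lemma \ref{lem:exist}, along a further subsequence the solutions $v_j$ with parameter $\lambda$ converge weakly to a solution $v$ with parameter $0$ and the same datum. From \eqref{contr} and lower semicontinuity,
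$$\W(\tilde F,F)\le\W\big(\tilde F,v(1)\big)+\W\big(v(1),F\big)\le\frac{2\sqrt M}j.$$
Since $j$ is arbitrary, $\tilde F=F$, and the claim is proved.

The claim, \eqref{scal} and \eqref{L1rate} give \eqref{conv} for $s=1$. By Theorem \ref{thm:decay}, the rescaled solutions are bounded in every $L^s$ with $s<s_*$, so the other cases follow by interpolation.

The upper bound in \eqref{sing} follows from \eqref{j2}. For the lower bound, let $0<r\le1$. We apply \eqref{lower} to a fixed solution, with radius $rt^\beta$, and let $t\to\infty$. By \eqref{conv} and the monotonicity of $F$, for every $\e\in(0,1)$,
$$c\,r^{d/2}\le\int\phi_rF\le\int_{B_{\e r}}F+F(\e r)\int\phi_r\le C(\e r)^{d/2}+Cr^nF(\e r).$$
Fixing $\e$ small, we get $F(\e r)\ge c\,r^{-\gamma}$. Together with the positivity of $F$, this proves \eqref{sing}.
\end{proof}

We can now justify the optimality of the rate $t^{-\beta}$ in \eqref{L1rate}. If both a solution and its translate by $e\ne0$ were at $L^1$ distance $o(t^{-\beta})$ from $U$, then $\|U(\cdot-e,t)-U(\cdot,t)\|_1=o(t^{-\beta})$. Testing with $t^\beta\varphi(t^{-\beta}x)$ and letting $t\to\infty$, we would get $\int F\,e\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty$. This is impossible, since $F$ is integrable and nonzero.

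We conclude with the two applications.

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Since $u(t)\prec U(t)$ and the masses agree,
$$\int_{\R^n\setminus E}u(t)\ge M-\int_{B_r}U(t)=\int_{\{|x|>rt^{-\beta}\}}F.$$
The last integral is positive by Theorem \ref{thm:profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Lemma \ref{lem:exist} provides a radial solution $v$ with datum $u_0$. Let $u$ be any solution with the same datum. Since $u_0\prec u_0$, Lemma \ref{lem:sym} shows that $v(t)$ is radially nonincreasing and that $\W(u(t),v(t))=0$ for all $t>0$.
\end{proof}

\end{document}
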